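\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Hy}{\mathbf{H}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ol}{\overline}
\renewcommand{\d}{\partial}
\DeclareMathOperator{\inte}{int}

\title[Capillary hypersurfaces in space forms]{Convexity of hypersurfaces with\\ capillary boundary in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact $\C^2$ hypersurface immersed in a space form, with curvature not less than that of the ambient space, which meets a sphere, horosphere, or equidistant hypersurface at a constant angle along its boundary. We show that $M$ is locally convex, and that it is an embedded convex disk if the angle is at most $\pi/2$. The latter fails for every larger angle. This extends the theorem of Ghomi and Xiong on smooth hypersurfaces orthogonal to a Euclidean sphere. We also show that their theorem characterizes spheres among closed hypersurfaces.
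\end{abstract}

\maketitle

\section{Introduction}

Closed hypersurfaces of $\R^{n+1}$ with nonnegative sectional curvature are convex, by the work of Hadamard \cite{Had}, van Heijenoort \cite{vH}, Chern and Lashof \cite{CL}, and Sacksteder \cite{Sac}. Do Carmo and Warner \cite{dCW} carried this result to the sphere $\Sp^{n+1}$ and the hyperbolic space $\Hy^{n+1}$, and Ghomi \cite{Gho} has recently extended it to spaces of variable curvature. For hypersurfaces with boundary, Ghomi and Xiong \cite{GX} proved that a compact $\C^\infty$ nonnegatively curved hypersurface of $\R^{n+1}$, which is orthogonal to a sphere along its boundary, is an embedded convex disk. They also showed that the right angle cannot be replaced by an arbitrary constant one. Here we determine exactly which angles are allowed, in all three geometries:

\begin{thm}\label{thm:main}
Let $\X$ be $\R^{n+1}$, $\Sp^{n+1}$, or $\Hy^{n+1}$, where $n\geq2$, and $\Sigma\subset\X$ be a complete umbilical hypersurface which is not totally geodesic. Let $M$ be a compact connected $\C^2$ immersed hypersurface with capillary boundary on $\Sigma$, whose sectional curvature is not less than that of $\X$. Then $M$ is locally convex. If the contact angle is at most $\pi/2$, then $M$ is an embedded convex topological disk.
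\end{thm}

So $\Sigma$ is a sphere, a horosphere, or an equidistant hypersurface, and it bounds a convex set $K$. \emph{Capillary boundary} means that $\d M$ lies on $\Sigma$, where $M$ is transversal to $\Sigma$, and a continuous unit normal $N$ of $M$ makes a constant angle with the outward unit normal $\eta$ of $K$. \emph{Locally convex} means that, after replacing $N$ by $-N$ if necessary, the shape operator $dN$ is positive semidefinite everywhere. The \emph{contact angle} $\theta\in(0,\pi)$ is then given by $\cos\theta=-\langle N,\eta\rangle$. Thus, when $M$ cuts off a convex drop from $K$, $\theta$ is the interior angle of that drop. We allow $M$ to cross $\Sigma$, and to approach different boundary components from different sides. When $\theta=\pi/2$ we need not assume that $N$ exists globally, since the theorem applies to the double cover of $M$.

The result of \cite{GX} is the case where $\X=\R^{n+1}$, $\theta=\pi/2$, and $M$ is smooth. Even for that space and angle the regularity above is an improvement: the proof in \cite{GX} requires $\C^{n+1}$, since it relies on Sacksteder's analysis of flat points, and the new proof of Sacksteder's theorem in \cite{Gho} requires $\C^{2,1}$. Convex capillary hypersurfaces in balls and horoballs have been much studied lately in connection with quermassintegral inequalities \cite{WX,PS,GW}. Theorem \ref{thm:main} derives convexity and embeddedness in these settings from a curvature bound alone. The range of angles is optimal for each support:

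\begin{prop}\label{prop:sharp}
For every $\Sigma$ as in Theorem \ref{thm:main}, and every $\theta\in(\pi/2,\pi)$, there is a smooth immersed locally convex disk, with capillary boundary on $\Sigma$ and contact angle $\theta$, which is not embedded.
\end{prop}

Furthermore, $\Sigma$ has to be umbilical, in the following sense. The example in \cite[Note 1.4]{GX} had shown this for a cylinder.

\begin{cor}\label{cor:sphere}
A smooth closed connected hypersurface $\Sigma\subset\R^{n+1}$, $n\geq 2$, is a round sphere if and only if every compact connected nonnegatively curved hypersurface which meets $\Sigma$ orthogonally along its boundary is convex.
\end{cor}

The proof of Theorem \ref{thm:main} begins with a lemma on convex caps which needs only piecewise $\C^2$ regularity (Section \ref{sec:prelim}). It combines a Morse theoretic idea of do Carmo and Lima \cite{dCL} with the persistence of curvature along rulings, which goes back to Hartman and Nirenberg \cite{HN}. We then extend $M$ by the envelope of its tangent hyperplanes along $\d M$ (Section \ref{sec:ext}). For $\theta=\pi/2$ this envelope is the cone used in \cite{GX}. Small caps of the extension propagate the sign of the curvature over $M$, which yields local convexity (Section \ref{sec:local}). Next we obtain convexity for $\theta=\pi/2$ from van Heijenoort's theorem (Section \ref{sec:free}), and reduce smaller angles to that case by a deformation (Section \ref{sec:acute}). Proposition \ref{prop:sharp} and Corollary \ref{cor:sphere} are proved in Section \ref{sec:examples}.

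\begin{note}
The simplest obstruction to obtuse angles is the part of the cylinder $x_1^2+x_2^2=r^2$, $0<r<1$, inside the unit ball of $\R^{n+1}$. It has $\cos\theta=-r$, it is not a disk, and its coverings are not embedded. The contact angle of the torus in \cite[Note 1.5]{GX} is obtuse as well.
\end{note}

\begin{note}
We leave out totally geodesic supports. There $\d M$ lies in a hyperplane, which is the classical setting of convex caps \cite[Lem.~2.1]{GX}. Compactness of $M$ cannot be weakened to completeness, by \cite[Note 1.6]{GX}. We make no claim about regularity below $\C^2$.
\end{note}

\section{Preliminaries: Convex Caps}\label{sec:prelim}

\subsection{Basic terminology}
We place $\X$ in $V=\R^{n+2}$ as the hyperplane $x_0=1$, the unit sphere, or the upper sheet of the hyperboloid $\langle x,x\rangle=-1$, and treat its tangent vectors as elements of $V$. Then $\X$ is an open subset of the sphere $\PP$ of rays in $V$, and its geodesics lie on lines of $\PP$. A subset of $\PP$ is convex if the corresponding cone is. For a nonzero $h\in V^*$, the half-space $\{h>0\}$ of $\PP$ is a \emph{chart}, which we identify with the affine space $\{h=1\}$.

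Let $x\colon M\to\X$ be the immersion and $S$ be the shape operator, so that $dN=S\,dx$. We use only that $x$ and $N$ are $\C^1$, which is preserved when we pass to parallel hypersurfaces. Convergence of hypersurfaces means $\C^1$ convergence of $x$ and $N$. By the Gauss equation, the curvature hypothesis says that $S$ is semidefinite at each point.

For $q\in M$, let $\ell_q\in V^*$ be the linear function which vanishes on the tangent hyperplane of $M$ at $q$, and has gradient $N(q)$ there. For $\ell\in V^*$ we write $\ell(p)$ in place of $\ell(x(p))$. We say that $M$ is \emph{convex} if $x$ is one-to-one and $\ell_q\leq0$ on $M$ for every $q$. Then $M$ is embedded in the boundary of the convex set $\bigcap_q\{\ell_q\leq0\}$. The one global result we need is the following special case of van Heijenoort's theorem.

\begin{lem}[\cite{vH}]\label{lem:vH}
Let $W$ be a connected $\C^1$ hypersurface without boundary which is properly immersed in $\R^{n+1}$, $n\geq2$. Suppose that $W$ is locally the graph of a convex function, and has a $\C^2$ point where its shape operator is definite. Then $W$ is embedded onto the boundary of a closed convex set which contains no line.
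\end{lem}

\subsection{The support}
We may write $K=\{\phi\leq b\}$ and $\Sigma=\{\phi=b\}$, where $\phi$ is half the squared distance from the center of $\Sigma$ if $\X=\R^{n+1}$, and $\phi=\langle x,a\rangle$ for some $a\in V$ otherwise. Set $\lambda=1$, $-\phi$, or $\phi$ in $\R^{n+1}$, $\Sp^{n+1}$, or $\Hy^{n+1}$ respectively. Then $\lambda>0$ on $\Sigma$, and in all three cases
$$
a=\nabla\phi-\lambda x
$$
is a constant vector. If $\Sigma$ is a sphere, then $-a$ is its center. Since $\ell_q(a)=\langle N,\nabla\phi\rangle$, the capillary condition says that
$$
\ell_q(a)=c\quad\text{for all } q\in\d M,
$$
where $c$ is a constant, and $\theta\leq\pi/2$ means that $c\leq0$. Let $\nu$ be the outward conormal along $\d M$. Then $\nabla\phi=cN+s\nu$, where $s\neq0$ is locally constant. So
\begin{equation}\label{eq:y}
a-cN=s\nu-\lambda x\quad\text{on }\d M.
\end{equation}
A component of $\d M$ is \emph{inner} if $s>0$, and \emph{outer} if $s<0$. Near it $M$ lies inside or outside $K$ respectively. Differentiating $\ell_q(a)=c$ along $\d M$ shows that $S$ preserves $T\d M$.

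For $q\in\d M$, let $\eta_q\in V^*$ vanish on the tangent hyperplane of $\Sigma$ at $x(q)$, and have gradient $\nabla\phi$ there. By strict convexity of $K$, and \eqref{eq:y},
\begin{equation}\label{eq:eta}
\eta_q<0\ \text{ on } K\setminus\{x(q)\},\qquad \eta_q\big(a-cN(q)\big)=s^2>0.
\end{equation}

\subsection{Caps of functions}
Let $f$ be a $\C^1$ function on an open set $\Omega\subset\R^n$, $n\geq2$. Suppose that $f$ is $\C^2$ off a closed $\C^1$ hypersurface $A\subset\Omega$, possibly empty, and that its Hessian extends continuously to $A$ from either side. A point is \emph{positive} if one of the Hessians of $f$ there has a positive eigenvalue, and \emph{negative} if one of them has a negative eigenvalue. We call $f$ \emph{infinitesimally convex} if it is convex near each positive point and concave near each negative point. If $f$ has no negative points, then it is locally convex. These notions are projectively invariant. So they apply to hypersurfaces of $\PP$, written locally as graphs in the direction $-N$.

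\begin{lem}\label{lem:segment}
Let $f$ be infinitesimally convex, and affine on a closed segment $I\subset\Omega$. If an interior point of $I$ is positive (negative), then so are all points of $I$.
\end{lem}
\begin{proof}
Let $p$ be a positive interior point of $I$. After subtracting an affine function, $f$ and $df$ vanish at $p$. Let $k$ denote the largest eigenvalue of the Hessians of $f$, which is upper semicontinuous. Fix $p_0\in I$ close to $p$. Let $q\in I$ lie on the other side of $p$, and suppose that $f$ is convex near each point of $[p_0,q]$. Then $f$ is convex and nonnegative on a convex neighborhood of $[p_0,q]$. Write $p=(1-\tau)p_0+\tau q$. For small $\xi$,
$$
f(p+\xi)\leq\tau f(q+\xi/\tau),
$$
which yields $k(q)\geq\tau k(p)\geq k(p)|p-p_0|/|I|$. By semicontinuity, any limit of such points $q$ is positive, and so $f$ is convex near it. Thus these points fill out one side of $p$ in $I$. The other side, and the negative case, follow by symmetry.
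\end{proof}

We will use the following fact. If, on a bounded open set $B$, a function of the above regularity takes a value below its minimum on $\d B$, then the image of its gradient has interior points. So, by the area formula, its Hessian is nonsingular somewhere in $B\setminus A$.

\begin{lem}\label{lem:cap}
Let $f$ be infinitesimally convex, $L$ be affine, and $C$ be a component of $\{f<L\}$ with compact closure in $\Omega$. Then $C$ has no negative points, and $D^2f>0$ somewhere in $C\setminus A$.
\end{lem}
\begin{proof}
By the fact above, it suffices to prove the first claim. Set $u=L-f$. Then $u>0$ on $C$, $u=0$ on $\d C$, and $u$ is convex near the negative points of $f$. Let $L_p$ be the affine function tangent to $u$ at $p$.

\emph{Step 1: $D^2u$ is nowhere positive definite in $C\setminus A$.} Suppose that $D^2u(q)>0$. Subtract from $u$ a small generic affine function which is positive on $\ol C$, and replace $C$ by the new component of $\{u>0\}$ containing $q$. Then $du\neq0$ on $\d C$.

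The map $(p,t)\mapsto tL_p$, into the $(n+1)$-dimensional space of affine functions, is locally Lipschitz. Its Jacobian vanishes where $\det D^2u=0$, and does not vanish at $(q,1)$. So, after moving $q$ slightly, we may assume that $h=L_q$ is not a multiple of $L_p$ for any $p\in\ol C$ which lies in $A$, lies in $\d C$, or has $\det D^2u(p)=0$. Let $Q$ be the component of $C\cap\{h>0\}$ containing $q$, and set $g=u/h$ on $Q$. At a critical point $p$ of $g$ we have $L_p=g(p)h$, and the Hessian of $g$ is $D^2u/h$, which is definite. So all critical points of $g$ are strict local extrema, and $q$ is a local minimum with $g(q)=1$.

For $t>1$, let $B_t$ be the component of $\{g<t\}$ containing $q$. Let $t_0$ be the supremum of those $t$ for which $B_t$ is relatively compact in $Q$, and $g\geq1$ on $B_t$. Suppose that $t_0<\infty$. On $B_{t_0}$ we have $h\leq u<t_0h$. So a limit point $p\notin Q$ of $B_{t_0}$ would satisfy $u(p)=h(p)=0$. There $du$ and $dh$ are independent, by the choice of $h$. Hence $B_{t_0}$ would contain the whole sector $\{0<u<t_0h\}$ near $p$, which is impossible because this sector has points where $u<h$. So $B_{t_0}$ is relatively compact in $Q$.

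Each point of $\d B_{t_0}$ is a regular point or a strict local maximum of $g$. Since $n\geq2$, it has a neighborhood in which $\{g<t_0\}$ is connected, and is dense in $\{g\leq t_0\}$. So $\ol B_{t_0}$ has a compact neighborhood in which $g>t_0$ off $\ol B_{t_0}$. This allows us to increase $t_0$, a contradiction. Thus $t_0=\infty$, and $u\geq h$ on $Q$. But a ray from $q$ along which $h$ does not decrease must reach $\d C$, where $u=0<h$.

\emph{Step 2: $C$ has no negative points.} Near a negative point $p$, the set $Z=\{u=L_p\}$ is convex. Let $m(p)$ be the dimension of the face of $Z$ which contains $p$ in its relative interior. Choose $p\in C$ which minimizes $m$.

Suppose that $m(p)=0$, and let $B$ be a small ball about $p$. Then there is an affine function $h$ with $h(p)>0$, and $h<0$ on $Z\cap\d B$. For small $\delta>0$, the convex function $u-L_p-\delta h$ is positive on $\d B$ and negative at $p$. So $D^2u>0$ somewhere in $B\setminus A$, contrary to Step 1.

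Hence $m(p)\geq1$. Take a segment through $p$ in the relative interior of its face, and prolong it maximally in $C\cap\{u=L_p\}$. Since $L_p(p)>0$, and $L_p$ vanishes at any end point on $\d C$, one of the end points, say $q$, lies in $C$. By Lemma \ref{lem:segment}, all points of $[p,q]$ are negative. So $Z$ is convex in a convex neighborhood of $[p,q]$, and $q$ lies on the relative boundary of the face of $p$. Thus $m(q)<m(p)$, a contradiction.
\end{proof}

\section{Extending $M$ to a Hypersurface $\ol M$}\label{sec:ext}

From now until Section \ref{sec:examples}, $M$ is as in Theorem \ref{thm:main}, and $N$ is chosen so that $c\leq0$. Let $\Gamma$ be the union of the inner components of $\d M$. Extend $x$ to $\Gamma\times[0,1]$ by
\begin{equation}\label{eq:collar}
x(q,t)=(1-t)\,x(q)+t\big(a-cN(q)\big),
\end{equation}
regarded as a map into $\PP$. Its derivative along $T_q\Gamma$ is $J=(1-t)I-tcS_q$. Let $E\subset\Gamma\times[0,1)$ be the set where $J$ is positive definite, and put $\ol M=\inte(M)\cup E$, where $\Gamma\times\{0\}$ is identified with $\Gamma$. Since $c\leq 0$,
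\begin{equation}\label{eq:regular}
(q,t)\in E\quad\text{whenever } t<1 \text{ and } S_q\geq0\text{ on } T_q\Gamma.
\end{equation}

By \eqref{eq:y}, $x(q,t)$ and $\d_tx(q,t)$ span the plane of $x(q)$ and $\nu(q)$, and the rulings leave $M$ in the direction $\nu$. So $\ol M$ is a $\C^1$ immersed hypersurface without boundary, whose tangent hyperplane at $(q,t)$ is $\{\ell_q=0\}$. We set $\ell_{(q,t)}=\ell_q$. As this function is $\C^1$, the collar $E$ is a $\C^2$ hypersurface up to $\Gamma$. Its second fundamental form vanishes on the rulings, and equals $\langle S_q\,\cdot,J\,\cdot\rangle$ on $T_q\Gamma$. So it has the sign of $S_q$ on $T_q\Gamma$. It follows that $\ol M$ is infinitesimally convex.

A \emph{segment} in $\ol M$ is a path which $x$ maps one-to-one onto a line segment of $\PP$ of length less than $\pi$. A segment meets $\Gamma$ at most twice. Elsewhere its direction is asymptotic, and so it lies in the kernel of the semidefinite second fundamental form. Hence $\ell_q$ is constant along every segment, and Lemma \ref{lem:segment} applies to it.

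For $p\in\inte(M)$, and $\ell\in V^*$ with $\ell(p)>0$, let $X(p,\ell)$ be the union of the segments in $\ol M\cap\{\ell\geq0\}$ which start at $p$. We say that $\ell$ is \emph{admissible} at $p$ if $X(p,\ell)$ is compact.

\begin{lem}\label{lem:admissible}
If $p\in\inte(M)$ and $S_p\geq0$, then the admissible functions at $p$ form a nonempty convex set.
\end{lem}
\begin{proof}
If $\ell$ is a convex combination of $\ell'$ and $\ell''$, then $X(p,\ell)$ is the part of $X(p,\ell')\cup X(p,\ell'')$ where $\ell\geq0$. This gives convexity. To find an admissible function, note that any sequence of segments from $p$, which lie in $\{\ell\geq 0\}$ and in a compact subset of $M\cup E$, subconverges to a segment in $M\cup E$. So it suffices to confine the segments to a compact set, and to check that no limit meets an outer component of $\d M$.

If $x(p)\notin K$, choose $\ell$ positive at $p$ and negative on $K$. Then the segments and their limits never reach $\d M$, and we are done.

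Suppose that $x(p)\in K$, and put $y=a-cN(p)$. If $\ell_q\neq\ell_p$ for all $q\in\d M$, then again $\d M$ is never reached, and any $\ell$ with $\ell(p)>0$ will do. Otherwise \eqref{eq:eta} shows that $y$ is not a nonnegative multiple of $x(p)$, and we choose $\ell$ with $\ell(p)>0>\ell(y)$. Let $Z$ be the union of $M$ with the set of $(q,t)\in\Gamma\times[0,1]$ such that
$$
\ell_q=\ell_p,\qquad \ell(x(q,t))\geq0,\qquad S_q\geq0\text{ on }T_q\Gamma.
$$
Then $Z$ is compact. It has no point with $t=1$, since there $x=y$. So $Z\subset M\cup E$, by \eqref{eq:regular}. As $p$ is not negative, Lemma \ref{lem:segment} shows that $X(p,\ell)\subset Z$. Finally, a segment from $x(p)\in K$ can arrive at $\Sigma$ only from the interior of $K$. So no limit segment meets an outer component.
\end{proof}

\section{Local Convexity of $M$}\label{sec:local}

For $q\in\inte(M)$, $\ell(q)>0$, and $\delta>0$, let $C(q,\ell,\delta)$ be the component of $\{\ell_q+\delta\ell>0\}$ in $\ol M$ which contains $q$. We call this set a \emph{cap} if it has a positive point and no negative points.

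\begin{lem}\label{lem:growth}
Let $\ell$ be admissible at $p$. Then there are $\delta_0>0$, and a neighborhood $O$ of $(p,\ell)$ in $\inte(M)\times V^*$, such that $\ell'$ is admissible at $q$ for all $(q,\ell')\in O$, and either all or none of the sets
$$
C(q,\ell',\delta),\qquad (q,\ell')\in O,\quad 0<\delta\leq\delta_0,
$$
are caps. If $p$ is positive, then all are caps. Each of these caps contains a point of $M$ where $S>0$.
\end{lem}
\begin{proof}
The compact set $X=X(p,\ell)$ is embedded in the hyperplane $H=\ker\ell_p$, and $\ol M$ is tangent to $H$ along $X$. So a neighborhood of $X$ in $\ol M$ is the graph $\{v-f(v)N(p)\}$ of a positively $1$-homogeneous function $f$ on an open cone $\Omega\subset H\setminus\{0\}$. We identify this graph with $\Omega$, and understand compactness modulo scaling. If $p$ is positive, then so are all points of $X$ by Lemma \ref{lem:segment}, and we take $\Omega$ so small that it has no negative points. Fix an open cone $\Omega'\supset X$ which is relatively compact in $\Omega$.

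If $O$ is a small connected neighborhood and $\delta_0$ is small, then for $(q,\ell')\in O$ there is no line segment in $\ol{\Omega'}$, from $q$ to $\d\Omega'$, over which
\begin{equation}\label{eq:thin}
\ell'\geq0\quad\text{and}\quad-\delta_0\ell'\leq\ell_q\leq0.
\end{equation}
Indeed, otherwise a limit would give a line segment from $p$ to $\d\Omega'$ over which $\ell\geq0$ and $f=0$, and this would lie in $X$. In particular, the segments which form $X(q,\ell')$, and their limits, stay in $\Omega'$. So $\ell'$ is admissible at $q$.

Now let $C=C(q,\ell',\delta)$ and $h=\ell_q+\delta\ell'$. On $\Omega$, $h$ is a positive multiple of $L-f$ for some linear function $L$. Suppose that $C\cap\Omega$ has no negative points. Let $R$ be the set of points which are joined to $q$ by a line segment in $\Omega'\cap\{h>0\}$. Along such a segment $f$ is convex. So $h$ is concave there, and \eqref{eq:thin} holds. Hence limits of these segments stay in $\Omega'$, and $h>0$ along any limit which ends where $h>0$. So $R$ is open and closed in $\{h>0\}$, which means that $C=R$. Thus $C$ is relatively compact in $\Omega'$. In particular, if $p$ is positive, then $C(p,\ell,\delta)$ is a cap. By the same concavity, the pairs of points which are joined by a line segment in $C$ form an open and closed subset of $C\times C$. So $C$ is a convex cone, $h$ is concave on it, and $dh\neq0$ on $\d C$.

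If $\ol C$ contains a pair of vectors $\pm v$, then the nonnegative concave function $h$ is constant in the direction $v$. So the Hessians of $f$ at $w\in C$ equal those at $w+tv$, which are $O(1/t)$ by homogeneity. Hence $C$ has no positive points. So \emph{the closure of a cap contains no opposite vectors}, and therefore lies in a chart of $H$. By Lemma \ref{lem:cap}, a cap then has a point of definite curvature. This point belongs to $M$, because $E$ is ruled.

It remains to show that the triples $(q,\ell',\delta)$ which give caps form an open and closed set. Let $C$ be a cap. Since $dh\neq0$ on $\d C$, the set $C'$ given by a nearby triple lies in a small neighborhood of $\ol C$. So $C'$ has no negative points, by Lemma \ref{lem:cap}, and it contains a positive point of $C$. Thus $C'$ is a cap.

Next let $C$ be given by a limit of triples whose sets $C'$ are caps. Each point of $C$ eventually lies in $C'$. So $C$ has no negative points. If it had no positive points either, then $f$ would be linear on $C$, and $C$ would be an open half-space of $H$. Then $C'$ would contain the intersection of two open half-spaces of $H$. The closure of that intersection contains opposite vectors, since $\dim H\geq3$. This is impossible, and so $C$ is a cap.
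\end{proof}

\begin{prop}\label{prop:local}
If $M$ has a positive point, then $S\geq0$ everywhere, and $S>0$ somewhere.
\end{prop}
\begin{proof}
Call $p\in\inte(M)$ \emph{good} if, for some $\ell$ admissible at $p$, the set $C(p,\ell,\delta)$ is a cap for all small $\delta$. Then $S_p\geq0$, and by Lemmas \ref{lem:admissible} and \ref{lem:growth} the same condition holds for every admissible $\ell$. By Lemma \ref{lem:growth}, the good points form an open set which contains the positive points of $\inte(M)$. If $p\in\inte(M)$ is a limit of good points, then $S_p\geq0$. So some $\ell$ is admissible at $p$, and Lemma \ref{lem:growth} shows that $p$ is good. Hence all points of $\inte(M)$ are good, and both claims follow.
\end{proof}

If $M$ has no positive point, then $S\leq0$ everywhere. So we have proved the first part of Theorem \ref{thm:main}. For the second part we may now assume that $S\geq0$ and $c\leq0$.

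\section{Convexity of $M$: Part I}\label{sec:free}

First suppose that $S\equiv0$. Then $M$ is immersed in a totally geodesic hypersurface $H$, and $H\cap\Sigma$ is a sphere, since it is covered by a component of $\d M$. The component of $M\setminus x^{-1}(\Sigma)$ adjacent to that boundary component covers a relatively compact component of $H\setminus\Sigma$, which is an open ball. The covering is therefore trivial, and $M$ is the closure of this ball. So from now on we assume that $S\not\equiv0$. In this section we treat the case $c=0$.

\begin{lem}\label{lem:connected}
Let $D\subset\R^{n+1}$, $n\geq2$, be a closed convex set with interior points which contains no line. Then $\d D$ meets each open half-space in a connected set.
\end{lem}
\begin{proof}
Suppose that the boundary of the half-space passes through an interior point of $D$. Project from that point to a parallel hyperplane inside the half-space. Then the set in question is mapped homeomorphically onto the complement in $\R^n$ of a closed convex set which contains no line. This complement is connected. In the remaining cases the set is empty, is an increasing union of sets of this kind, or is all of $\d D$, which is connected.
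\end{proof}

\begin{prop}\label{prop:free}
If $c=0$, then $M$ is a convex disk.
\end{prop}
\begin{proof}
Now the collar \eqref{eq:collar} is the cone over $\Gamma$ with vertex $a$, and $E=\Gamma\times[0,1)$. In the same way attach the cones $(1-t)x-ta$, $0\leq t<1$, to the outer components, and call the result $\ol M$ again. This is a connected noncompact locally convex hypersurface without boundary, and each of its ends converges to $a$ or $-a$.

By Proposition \ref{prop:local}, $S>0$ on an open set. The function $\ell_q(a)=\langle N,\nabla\phi\rangle$ has gradient $S\nabla^M\phi$, and so cannot vanish on that set. Fix $p\in\inte(M)$ with $S_p>0$ and $\ell_p(a)\neq0$. For each $\ell\in V^*$ with $\ell(a)=0<\ell(p)$, let $C_\ell$ be the component of $\ol M\cap\{\ell>0\}$ containing $p$. It is properly immersed in the chart $\{\ell>0\}$. So, by Lemma \ref{lem:vH}, it is embedded onto the boundary of a convex set $D_\ell$ which contains no line. Let $U$ be the union of all $C_\ell$. By Lemma \ref{lem:connected}, $C_{\ell'}\cap\{\ell>0\}\subset C_\ell$ for any two such functions. Hence
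\begin{equation}\label{eq:U}
U\cap\{\ell>0\}=C_\ell .
\end{equation}
In particular, $x$ is one-to-one on $U$.

Let $q,q'\in U$. If $x(q')$ is not in the span $\Pi$ of $a$, $x(p)$, and $x(q)$, then one of our functions $\ell$ is positive at both $q$ and $q'$. So $\ell_q(q')\leq0$, by \eqref{eq:U}. The line through $x(p)$ and $a$ is transversal to $M$ at $p$. Hence $\Pi$ meets the interior of each $D_\ell$, and its intersection with $U$ is nowhere dense. It follows that $\ell_q\leq0$ on $U$ for all $q\in U$. Thus $x(U)\subset\d D$, where $D=\bigcap_{q\in U}\{\ell_q\leq0\}$. Since $S_p>0$, the set $D$ is a convex body in some chart. Also $D\cap\{\ell>0\}=D_\ell$, because $D_\ell$ is both the convex hull of $C_\ell$ and the intersection of its supporting half-spaces.

The half-spaces $\{\ell>0\}$ cover the complement of the line through $x(p)$ and $a$. That line meets $\d D$ at $x(p)$ and at just one other point $y$. So $x(U)\supset\d D\setminus\{y\}$. Suppose that $U$ has a boundary point $q$ in $\ol M$. By \eqref{eq:U}, any such point is mapped to $y$. So $q$ is isolated in $\d U$, and a punctured neighborhood of $q$, being connected, lies in $U$. Then $U\cup\{q\}$ is open in $\ol M$ and is homeomorphic to $\d D$. This is impossible, since $\ol M$ is connected and noncompact. Hence $U=\ol M$, and $x$ maps $\ol M$ homeomorphically onto $\d D\setminus\{y\}$. So $M$ is convex. Furthermore $\ol M$ has only one end. So $\d M$ is connected, and $y$ is the vertex of the collar.

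Each half-plane bounded by the line through $x(p)$ and $y$ meets $\d D$ in an arc from $y$ to $x(p)$. This arc begins with a ruling of the collar. It contains no other ruling, since $x$ is one-to-one. So it meets $\d M$ in exactly one point, which depends continuously on the half-plane. Hence $M$ is a disk.
\end{proof}

\section{Convexity of $M$: Part II}\label{sec:acute}

It remains to treat $c<0$. We will deform $M$ to a hypersurface with $c=0$, and show that convexity persists along the deformation. In the next three lemmas we assume that $S\geq0$, $S\not\equiv0$, $c\leq0$, and $\d M$ is connected.

\begin{lem}\label{lem:touch}
Suppose that $\ell_q\leq0$ on $M$ for all $q$. If $\ell_q(p)=0$, and either $p\in\inte(M)$ or $p,q\in\d M$, then $\ell_p=\ell_q$.
\end{lem}
\begin{proof}
Note that $\ell_q\neq-\ell_p$, since $M$ does not lie in a hyperplane. This settles the case $p\in\inte(M)$. If $p,q\in\d M$, then the gradient $N'$ of $\ell_q$ at $x(p)$ is a unit vector orthogonal to $T_p\d M$, and $\langle N',\nabla\phi\rangle=\ell_q(a)=c$. So either $N'=N(p)$, as desired, or $N'+N(p)=2c\nabla\phi/|\nabla\phi|^2$. In the latter case $\ell_p+\ell_q=2c\,\eta_p/|\nabla\phi|^2$. Then $c\neq0$, and $\eta_p\geq0$ on $\d M$, which contradicts \eqref{eq:eta}.
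\end{proof}

\begin{lem}\label{lem:closed}
If $M$ is a limit of convex hypersurfaces, then $M$ is convex.
\end{lem}
\begin{proof}
The inequalities $\ell_q\leq0$ pass to the limit. Suppose that $x(p)=x(q)$, where $p\neq q$. By Lemma \ref{lem:touch}, $N(p)=N(q)$. If both points lie on $\d M$, then also $\nu(p)=\nu(q)$, by \eqref{eq:y}. So in any case disjoint neighborhoods of $p$ and $q$ are graphs over the common tangent hyperplane, whose domains overlap in an open set. The same then holds for the approximating hypersurfaces. In those hypersurfaces each of the two graphs lies below the tangent hyperplanes of the other. So the graphs meet, which contradicts embeddedness.
\end{proof}

The next lemma plays the role of Blaschke's rolling theorem. It is here that we make essential use of the sign of $c$ once more.

\begin{lem}\label{lem:open}
If $M$ is convex and $S>0$, then $\ell_q(p)<0$ whenever $p\neq q$. Consequently all hypersurfaces close to $M$ are convex.
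\end{lem}
\begin{proof}
Suppose that $\ell_q(p)=0$ and $p\neq q$. Then $r\mapsto\ell_r(p)$ has a maximum at $q$. Write $x(p)=\mu x(q)+w$, where $w\in T_qM$. The derivative of this function in a direction $v\in T_qM$ is $\langle Sv,w\rangle$. If $q\in\inte(M)$, then $w=0$. Also $\mu>0$, since $\ell_r(q)<0$ for $r\neq q$ near $q$. This contradicts embeddedness. So $q\in\d M$. If $p\in\inte(M)$, then $\ell_p=\ell_q$ by Lemma \ref{lem:touch}, and we may exchange $p$ and $q$. So $p\in\d M$ as well, and again $\ell_p=\ell_q$.

Now $w$ is orthogonal to $S(T_q\d M)=T_q\d M$. So $x(p)$ and $x(q)$ span the plane of $x(q)$ and $\nu(q)$. By \eqref{eq:y},
$$
y:=a-cN(q)=a-cN(p)=\alpha x(p)+\beta x(q)
$$
for some $\alpha$ and $\beta$. Applying $\eta_q$ and $\eta_p$, we find from \eqref{eq:eta} that $\alpha,\beta<0$. Hence $\ell_r(y)>0$ for all $r\in\d M\setminus\{q\}$ near $q$. On the other hand,
$$
\ell_r(y)=c-c\langle N(r),N(q)\rangle=\frac c2\big\langle N(r)-N(q),N(r)-N(q)\big\rangle\leq0
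$$
for such $r$, because $dN$ is spacelike. This contradiction proves the first claim. For the second, note that $S>0$ gives $\ell_q(p)<0$ for all nearby points $p\neq q$, uniformly in a neighborhood of the hypersurface $M$.
\end{proof}

We also need a smooth version of the clipping procedure of Alexander and Ghomi \cite{AG}; see also \cite[Lem.~2.2]{GX}.

\begin{lem}\label{lem:clip}
Suppose that $S>0$, and let $Q$ be a neighborhood of the convex hull of $\d M$. Then $M$ may be deformed into $Q$ through hypersurfaces with $S>0$, keeping a neighborhood of $\d M$ fixed.
\end{lem}
\begin{proof}
Choose finitely many $h\in V^*$, negative on $\d M$, such that the intersection of the half-spaces $\{h\leq0\}$ lies in $Q$. We treat them one at a time, perturbing each so that $\{h=0\}$ is transversal to the current hypersurface.

By Lemma \ref{lem:vH}, each component of $M\cap\{h>0\}$ is convex. Since $S>0$, its closure lies in a chart $\{e>0\}$. Put $k=h+\epsilon e$ for a small $\epsilon>0$. Then the component lies in a slightly larger convex component $C$ of $M\cap\{k>0\}$. The base of $C$, i.e., the convex hull of $\d C$, lies in $\{h<0\}$. Place the origin of the chart in the relative interior of this base. Then $C=\{g=1\}\cap\{k>0\}$, where $g$ is a $1$-homogeneous $\C^2$ function such that $g^3$ has positive definite Hessian. Replace $C$ by the radial graphs
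$$
\{g^3+\tau k^3=1\}\cap\{k>0\},\qquad\tau\geq0.
$$
These have $S>0$, and agree with $C$ to second order along $\d C$. For large $\tau$ they lie in $\{h<0\}$. They also lie in the convex hull of $\ol C$, and so remain in the half-spaces treated earlier.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the results above we may assume that $S\geq0$, $S\not\equiv0$, and $c<0$. If $\X=\R^{n+1}$, a homothety about the center of $\Sigma$ places $M$ and $\Sigma$ in the Klein model of $\Hy^{n+1}$, with $\Sigma$ centered at the origin. By rotational symmetry the boundary remains capillary, and the sign of $c=\ell_q(a)$ is projectively invariant. So we may assume that $\X=\Sp^{n+1}$ or $\Hy^{n+1}$. Consider, respectively, the parallel hypersurfaces
\begin{align}
x_\tau&=x\cos\tau-N\sin\tau, & N_\tau&=N\cos\tau+x\sin\tau,\notag\\
x_\tau&=x\cosh\tau+N\sinh\tau, & N_\tau&=N\cosh\tau+x\sinh\tau.\label{eq:parallel}
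\end{align}
For small $\tau>0$ they have $S>0$. They are capillary, since $\langle x_\tau,a\rangle$ and $\langle N_\tau,a\rangle$ are constant on $\d M$, and they have $c<0$. If they are convex disks, then so is $M$, by Lemma \ref{lem:closed}. So we may assume that $S>0$.

Next we arrange that $\X=\Hy^{n+1}$ and $|c|<b$. In $\Sp^{n+1}$, use Lemma \ref{lem:clip} to deform $M$ into the open hemisphere concentric with $\Sigma$, and then pass to the Klein model by central projection and a homothety. In $\Hy^{n+1}$ we have
$$
s^2=|\nabla\phi|^2-c^2=\langle a,a\rangle+b^2-c^2>0.
$$
So $|c|<b$ for spheres and horospheres, where $\langle a,a\rangle\leq0$. For an equidistant hypersurface we take $\langle a,a\rangle=1$, and apply the linear map of $V$ which fixes $a^\perp$ and multiplies $a$ by $\mu$, where $0<\mu<\mu_0:=\sqrt{1+b^2}/b$. This projective transformation keeps $\Sigma$ in $\Hy^{n+1}$, and replaces $b$ and $c$ by
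$$
\frac{\mu b}{\sqrt{1+b^2-\mu^2b^2}}\qquad\text{and}\qquad\frac{c}{\sqrt{c^2+\mu^2(1-c^2)}}.
$$
As $\mu\to\mu_0$, the first number tends to infinity, while the second tends to $cb/|s|$. So $|c|<b$ for a suitable $\mu$. The image of the convex hull of $\d M$ lies in $\Hy^{n+1}$. Hence, after a deformation given by Lemma \ref{lem:clip}, so does the image of $M$.

Now follow the parallel hypersurfaces \eqref{eq:parallel} until $\tanh\tau=|c|/b$. They are immersed and have $S>0$. Their boundary values
$$
b_\tau=b\cosh\tau+c\sinh\tau,\qquad c_\tau=c\cosh\tau+b\sinh\tau
$$
satisfy $b_\tau>0$ and $c_\tau\leq0$, and $s^2$ does not change. The last of these hypersurfaces has $c_\tau=0$, and so is a convex disk by Proposition \ref{prop:free}. In particular $M$ is a disk, and $\d M$ is connected. Then Lemmas \ref{lem:closed} and \ref{lem:open} show that the convex members of each of our deformations form an open and closed set. Since projective transformations preserve convexity, $M$ is convex.
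\end{proof}

\section{Other Angles and Supports}\label{sec:examples}

Let $(t,y)\in\R\times\R^{n-1}$ be Fermi coordinates in a smooth hypersurface $\Sigma$, along a geodesic segment $|t|\leq L$. For small $\mu>0$ put
$$
F=|y|^2+\mu t^2,\qquad G_\mu=\{F\leq\mu L^2\}.
$$
Then $G_\mu$ is an immersed disk in $\Sigma$. Since the Christoffel symbols are $O(|y|)$,
\begin{equation}\label{eq:fermi}
\nabla^2F=2|dy|^2+2\mu\,dt^2+O\big(|y|\,|\nabla F|\big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
First let $\Sigma$ be a sphere or a horosphere, with principal curvatures $\lambda_0>0$, and put $\kappa=\lambda_0/|\tan\theta|$. There is a smooth immersed disk $G$ in $\Sigma$ which overlaps itself, and whose boundary has principal curvatures greater than $-\kappa$. In a horosphere, which is isometric to $\R^n$, we dilate any self-overlapping disk. In a sphere we take $G_\mu$ along a geodesic which is longer than a great circle, and use \eqref{eq:fermi} with $\mu$ small.

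Let $r$ be the distance from $\d G$ in $G$. Let $\chi$ be a smooth concave function with $\chi(0)=0$ and $\chi'(0)=|\tan\theta|$, which is constant on $[\delta,\infty)$. Near $\Sigma$ the metric of $\X$ is $dz^2+w(z)^2g_\Sigma$, where $z$ is the signed distance from $\Sigma$, $w(0)=1$, and $w'(0)=\lambda_0$. The graph $z=\chi(r)$ over $G$ has contact angle $\theta$. Its second fundamental form is a positive multiple of
$$
ww'g_\Sigma-\chi'\nabla^2r+\big(2\chi'^2w'/w-\chi''\big)dr^2 .
$$
For small $\delta$ this is positive definite, since $\nabla^2r<\kappa g_\Sigma$ near $\d G$, and the graph overlaps itself.

Now let $\Sigma$ be an equidistant hypersurface of $P=\{\phi=0\}$, with $\langle a,a\rangle=1$. View the hyperbolic plane $\alpha^2-\beta^2-\gamma^2=1$ in the Klein coordinates $(\beta/\alpha,\gamma/\alpha)$. Take a smooth convex arc $\sigma$ which leaves the origin along the positive horizontal axis, with contact of infinite order, turns left by less than $\pi$, and ends on the curve $\gamma=b$ with contact angle $\theta$. Since $\theta>\pi/2$, we may choose the end point slightly to the left of the vertical axis, say at $\beta/\alpha=-\tanh R$. The outward unit normal $(\alpha',\beta',\gamma')$ of $\sigma$ has $\alpha',\beta'\geq0$.

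For a smooth convex body $G\subset P$ with outward normal $\ol N$, let $M$ consist of $G$ together with the points
$$
\alpha q+\beta\ol N(q)+\gamma a,\qquad q\in\d G,\quad(\alpha,\beta,\gamma)\in\sigma .
$$
The principal curvatures at these points are the curvature of $\sigma$, and the numbers $(\alpha'+\beta'k)/(\alpha+\beta k)$, where $k$ ranges over the principal curvatures of $\d G$. So, if all $k<\coth R$, then $M$ is a smooth immersed locally convex disk with contact angle $\theta$. Let $G$ be the convex hull of the $2R$-neighborhood of an $(n-2)$-sphere in a hyperplane $P'$ of $P$, with the junctions between its flat and curved parts smoothed symmetrically. Then $k<\coth R$. If the sphere is large, the axis of $G$ meets $\d G$ at two points within distance less than $R$ of $P'$. The copies of $\sigma$ at these points are mirror images of each other, and they cross the mirror. So $M$ is not embedded.
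\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sphere}]
One direction follows from Theorem \ref{thm:main}. For the other, suppose that $\Sigma$ is not a sphere. The open set where its second fundamental form $\mathrm{II}$ is definite is nonempty. If all points of that set were umbilical, then it would be closed as well, and $\Sigma$ would be a sphere. So there are a point $p$ where $\mathrm{II}>0$ with respect to a unit normal $\eta$, and orthonormal vectors $v,e\in T_p\Sigma$ with $\mathrm{II}(v,e)\neq0$. The geodesic $\gamma$ with $\gamma'(0)=v$ satisfies
$$
\langle\gamma(t)-p,e\rangle=-\tfrac16\,\mathrm{II}(v,v)\,\mathrm{II}(v,e)\,t^3+O(t^4).
$$
Fix $L$ so small that $\gamma(\pm L)$ lie strictly on opposite sides of the hyperplane $p+e^\perp$, and consider $G_\mu$ along $\gamma$. On $G_\mu$ the error term in \eqref{eq:fermi} is $O(\mu L^2)$. So, if $L$ is small enough, $G_\mu$ is embedded and $\nabla^2F>0$ on it, for all $\mu\leq1$.

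In the coordinates $q+z\eta(q)$ near $\Sigma$, let $M$ be the hypersurface
$$
z^2/\delta^2+F(q)=\mu L^2,\qquad z\geq0 .
$$
This is a smooth embedded disk, which meets $\Sigma$ orthogonally along $\d G_\mu$. The Euclidean Hessian of the left-hand side is $2(dz^2+z\nabla^2z)/\delta^2$ plus the Hessian of $F(q)$. Here $\nabla^2z\geq0$, and the Hessian of $F(q)$ is positive definite on $\ker dz$ for small $z$. So $M$ has positive curvature when $\delta$ is small. As $\mu\to0$, the tangent hyperplane of $M$ at the boundary point $\exp_p(\sqrt\mu Le)$ converges to $p+e^\perp$. Hence, for small $\mu$, it strictly separates the points $\gamma(\pm L)$ of $\d M$. So $M$ is not convex.
\end{proof}

\begin{thebibliography}{dCW70}

\bibitem[AG03]{AG} S. Alexander and M. Ghomi, \emph{The convex hull property and topology of hypersurfaces with nonnegative curvature}, Adv. Math. \textbf{180} (2003), 324--354.

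\bibitem[CL58]{CL} S.-S. Chern and R. K. Lashof, \emph{On the total curvature of immersed manifolds. II}, Michigan Math. J. \textbf{5} (1958), 5--12.

\bibitem[dCL69]{dCL} M. do Carmo and E. Lima, \emph{Isometric immersions with semi-definite second quadratic forms}, Arch. Math. \textbf{20} (1969), 173--175.

\bibitem[dCW70]{dCW} M. do Carmo and F. Warner, \emph{Rigidity and convexity of hypersurfaces in spheres}, J. Differential Geom. \textbf{4} (1970), 133--144.

\bibitem[Gho26]{Gho} M. Ghomi, \emph{Convexity of hypersurfaces in Riemannian manifolds}, arXiv:2612.11645.

\bibitem[GX19]{GX} M. Ghomi and C. Xiong, \emph{Nonnegatively curved hypersurfaces with free boundary on a sphere}, Calc. Var. Partial Differential Equations \textbf{58} (2019), arXiv:1707.03323.

\bibitem[GW26]{GW} J. Guo and L. Weng, \emph{Quermassintegral inequalities for capillary hypersurfaces in a horoball}, arXiv:2610.30771.

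\bibitem[Had97]{Had} J. Hadamard, \emph{Sur certaines propri\'et\'es des trajectoires en dynamique}, J. Math. Pures Appl. \textbf{3} (1897), 331--387.

\bibitem[HN59]{HN} P. Hartman and L. Nirenberg, \emph{On spherical image maps whose Jacobians do not change sign}, Amer. J. Math. \textbf{81} (1959), 901--920.

\bibitem[PS26]{PS} S. Pan and J. Scheuer, \emph{Capillary quermassintegral inequalities in the unit ball}, arXiv:2604.15993.

\bibitem[Sac60]{Sac} R. Sacksteder, \emph{On hypersurfaces with no negative sectional curvatures}, Amer. J. Math. \textbf{82} (1960), 609--630.

\bibitem[vH52]{vH} J. van Heijenoort, \emph{On locally convex manifolds}, Comm. Pure Appl. Math. \textbf{5} (1952), 223--242.

\bibitem[WX21]{WX} L. Weng and C. Xia, \emph{Alexandrov--Fenchel inequality for convex hypersurfaces with capillary boundary in a ball}, arXiv:2111.05773.

\end{thebibliography}

\end{document}
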